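# Conductance of a disordered wire for every β and at every length

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Dorokhov–Mello–Pereyra–Kumar (DMPK) model of a wire with $N$ channels and length $s$, for every $\beta>0$. Throughout the metallic regime $1\ll s\ll N$ we prove weak localization, universal conductance fluctuations with variance $2/(15\beta)$, and a central limit theorem for $C^1$ linear statistics. We also expand every cumulant of the conductance to all orders. For $\beta=2$ we show that the biorthogonal ensemble studied by Wang and Yao is within total variation distance $O(s/N)$ of the exact DMPK law. Beyond the metallic regime, we prove convergence to a thick-wire limit that does not depend on the initial condition, and a log-normal law that is uniform in $N$.

## 1. Introduction

### The model

Fix $\beta>0$. The DMPK equation [Be] is
$$\partial_sP=\frac{2}{\beta N+2-\beta}\sum_{i=1}^N\partial_{\lambda_i}\Big(\lambda_i(1+\lambda_i)\,\mathcal J\,\partial_{\lambda_i}\frac P{\mathcal J}\Big),\qquad \mathcal J=\prod_{i<j}|\lambda_i-\lambda_j|^\beta .$$
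Put
$$\alpha=\frac2\beta,\qquad \varepsilon=\alpha-1,\qquad \tau=\frac{s}{N+\varepsilon},\qquad \lambda_i=\sinh^2x_i .$$
The equation then describes the diffusion on $0\le x_1\le\dots\le x_N$ given by
$$dx_i=\sqrt{\tfrac\alpha2}\,dW_i+\mathsf b_i(x)\,d\tau,\qquad \mathsf b_i=\tfrac\alpha2\coth 2x_i+\tfrac12\sum_{j\ne i}\big[\coth(x_i-x_j)+\coth(x_i+x_j)\big].\tag{1}$$
For every $\beta>0$ and every starting point, (1) has a unique strong solution. Each drift term is locally integrable in time, and the solution spends zero time on the boundary of the chamber ([Le, Theorem 1, Lemma 2, Proposition 5]; see also [Sc, §4]). We denote the generator by $\mathcal L$.

The transmission eigenvalues, their power sums and the conductance are
$$T_i=\cosh^{-2}x_i,\qquad p_k=\sum_iT_i^k,\qquad g=p_1 .$$
We allow any deterministic initial condition. The *ballistic* one is $x(0)=0$. Define
$$r=\tau+\frac1{g(0)},\qquad w=\frac1{g(0)\,r}\in(0,1].$$
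For ballistic data, $r\asymp(1+s)/N$ and $w\asymp1/(1+s)$. So the metallic regime is exactly $r\to0$, $w\to0$.

**Constants may depend on $\beta$ and on fixed indices and exponents. They never depend on $N$, $s$ or the initial condition.**

### Previous results

Wang and Yao [WY] studied the Beenakker–Rejaei approximation [BR] to the ballistic law at $\beta=2$. Their particles are our $x_i^2$, and their $(n,\mathbb M)$ is our $(N,s)$. In our variables the ensemble is
$$\mathsf Q_{N,s}(dx)\propto\prod_{i<j}(x_j^2-x_i^2)(\sinh^2x_j-\sinh^2x_i)\prod_i(x_i\sinh 2x_i)^{1/2}e^{-Nx_i^2/s}\,dx_i .\tag{2}$$
For **fixed** $s$ and $N\to\infty$ they proved Ohm's law, a central limit theorem for **holomorphic** linear statistics, and $\operatorname{Var}g\to\frac1{15}\big(1-\frac{1+6s}{(1+s)^6}\big)$ [WY, Theorems 1.7–1.9]. These results on (2) are the ones we improve. We do not consider their more general potentials.

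For the exact DMPK law, Bachmann, Butz and De Roeck proved Ohm's law at fixed $s$ and stated universal conductance fluctuations as a conjecture [BBD, Theorem 2, Conjecture 2].

The strongest results I know are those of Wang and Wolfs [WW], for **$\beta=2$** and ballistic data. They obtain uniform expansions of the **mean and variance** of $g$, which give $\operatorname{Var}g\to1/15$ throughout the metallic regime. They also determine the local statistics in the metallic, crossover and insulating regimes. Their proofs use the determinantal structure at $\beta=2$.

Ghosal and Remy [GR, §14], in work on Gaussian band matrices, construct a limiting transmission process entering from infinite conductance. For fixed $N$, the Gaussian behaviour of $x(\tau)$ as $\tau\to\infty$ is in [Sc].

The explicit values in (4)–(7) below were predicted by formal calculations in physics [MS, Ma, BR, CM].

### New results

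For a tuple $K=(k_1,\dots,k_n)$ of positive integers, let $\kappa_K$ be the joint cumulant of $p_{k_1},\dots,p_{k_n}$.

**Theorem 1 (all cumulants, to all orders).** For every $\beta>0$, every $K$, every $J\ge0$ and all $r\le1$,
$$\kappa_K=r^{n-2}\Big(\sum_{0\le j<J}c_K^{(j)}(w)\,r^j+O(r^J)\Big),\qquad c_K^{(j)}(w)=\bar c_K^{(j)}+O(w).\tag{3}$$
The coefficients are given by a triangular recursion, and the numbers $\bar c_K^{(j)}$ depend only on $\beta,K,j$. In particular, the $n$-th cumulant of $g$ is $O(r^{n-2})$, and
$$\begin{aligned}\mathbb Eg&=\frac1r+\frac{\beta-2}{3\beta}+\frac{3\beta^2-14\beta+12}{45\beta^2}\,r+O(w+r^2),\\ \operatorname{Var}g&=\frac2{15\beta}+\frac{8(\beta-2)}{315\beta^2}\,r+O(w+r^2).\end{aligned}\tag{4}$$
For ballistic data,
$$\mathbb Eg=\frac N{1+s}+\frac{\beta-2}{3\beta}\,\frac{s^3}{(1+s)^3}+O\Big(\frac{1+s}N\Big),\tag{5}$$
$$\operatorname{Var}g=\frac2{15\beta}\Big(1-\frac{1+6s}{(1+s)^6}\Big)+O\Big(\frac{1+s}N\Big).\tag{6}$$

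This proves universal conductance fluctuations for the DMPK model in every symmetry class, including $\beta=1$ and $\beta=4$.

Let $\mathcal A$ be the space of $\phi\in C^1[0,\infty)$ with $\phi'(0)=0$ and $x\phi'(x)\to0$ as $x\to\infty$. Give it the seminorm $\|\phi\|_*=\sup_x\sqrt{1+x^2}\,|\phi'(x)|$. It contains $f(\cosh^{-2}x)$ for every $f\in C^1[0,1]$. Write
$$Y_\phi=\sum_i\phi(x_i)-\mathbb E\sum_i\phi(x_i).$$

**Theorem 2 (central limit theorem).** Let $\beta>0$ and $\phi\in\mathcal A$. In both cases below, $Y_\phi$ converges in distribution and in all moments to a centred Gaussian.

(i) Suppose $r\to0$ and $w\to0$, with arbitrary initial conditions. The limiting variance is
$$\frac2{\pi^2\beta}\int_0^\infty\frac{1-e^{-\pi k}}{k}\Big(\int_0^\infty\phi'(x)\sin kx\,dx\Big)^2dk ,\tag{7}$$
where the sine transform is taken in $L^2$.

(ii) Suppose the data are ballistic, $N\to\infty$ and $s\to\sigma\in(0,\infty)$. The limiting variance is $\frac2\beta\mathcal V_\sigma(\phi)$. Here $\mathcal V_\sigma$ is the unique $\|\cdot\|_*$-continuous quadratic form such that, for $\phi=f(\cosh^{-2}x)$ with $f$ a polynomial,
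$$\mathcal V_\sigma(\phi)=\sum_{j\ge1}jF_jF_{-j},\qquad \sum_jF_ju^j=f\Big(\frac{-1}{\sinh^2(\sigma\sqrt u+\operatorname{artanh}\sqrt u)}\Big)\ \text{ near }u=0.\tag{8}$$

**Theorem 3 (accuracy of the biorthogonal model).** Let $\mathsf P_{N,s}$ be the ballistic DMPK law at $\beta=2$. For every $1\le q<\infty$, all $N\ge1$ and $0<s\le N$,
$$\Big\|\frac{d\mathsf Q_{N,s}}{d\mathsf P_{N,s}}-1\Big\|_{L^q(\mathsf P_{N,s})}\le C_q\,\frac sN .$$
Consequently (5), (6) and Theorem 2, with $\beta=2$, also hold for the ensemble (2).

Thus, whenever $s/N\to0$, any limit in distribution for one model holds for the other, whether it is local or global. Agreement had previously been observed for particular limits at fixed $s$ [WY, WW].

For the last theorem, drive all systems by the same Brownian motions $W_1,W_2,\dots$, and set $T_i=0$ for $i>N$. A superscript $(N)$ denotes the ballistic system with $N$ channels.

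**Theorem 4 (beyond the metallic regime).** Let $\beta>0$.

(i) As $N\to\infty$, $T_i^{(N)}(\tau)$ increases to a limit $T_i^{(\infty)}(\tau)$, and $g^{(\infty)}=\sum_iT_i^{(\infty)}$ has finite mean for $\tau>0$. For $0<\delta<\frac12$, every $N$ and every initial condition with $g(0)\ge1$,
$$\sup_{\tau\ge g(0)^{-\delta}}\ \mathbb E\sum_i\big|T_i^{(\infty)}(\tau)-T_i(\tau)\big|\le C_\delta\,g(0)^{-1+2\delta}.$$

(ii) For $1\le N\le\infty$ and $\tau\ge1$, we have $\mathbb E|\log g^{(N)}-\log g^{(1)}|\le C$. As $\tau\to\infty$, uniformly in $N$,
$$\frac{\log g^{(N)}(\tau)+\alpha\tau}{\sqrt{2\alpha\tau}}\ \Rightarrow\ \mathcal N(0,1).$$

In Theorem 4, what goes beyond [WW, GR, Sc] is general $\beta$ together with bounds that are uniform in $N$ and, in (i), in the initial condition.

## 2. Three lemmas

Let $\chi(x)=(1+x^2)^{-1}$ and $S=\sum_i\chi(x_i)$. Note that $g\le S$.

**Lemma 5.** For every $\xi>0$, $\ \sup_{0<t\le1}\mathbb E\,e^{\xi tS(t)}\le C_\xi$.

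*Proof.* Set
$$\eta=-\chi''-2\coth(2x)\chi'=\chi^2\big(2-8x^2\chi+4x\coth2x\big).$$
Since $8x^2\chi\le\min(4x,8)$, the bracket is at least $\max(2,4x-6)\ge\frac12\sqrt{1+x^2}$. Hence $\eta\ge\frac12\chi^{3/2}$. From (1),
$$\mathcal LS=-\frac\alpha4\sum_j\eta(x_j)+\frac12\sum_{i<j}\frac{\chi'(x_j)\sinh2x_j-\chi'(x_i)\sinh2x_i}{\sinh^2x_j-\sinh^2x_i}.$$
By Cauchy's mean value theorem, each quotient equals $-\eta(y)$ for some $y\in(x_i,x_j)$. As $\chi$ is decreasing, $\mathcal LS\le-c\sum_jj\,\chi(x_j)^{3/2}$.

For any $L>0$,
$$\chi(x_j)\le\frac jL\,\chi(x_j)^{3/2}+\min(1,L^2/j^2),$$
because the first term dominates the left side when $\chi(x_j)>L^2/j^2$. The last terms sum to at most $2L$. Taking $L=S/4$ gives $\sum_jj\chi(x_j)^{3/2}\ge S^2/8$. Therefore, with a new $c>0$,
$$\mathcal LS\le-cS^2,\qquad d\langle S\rangle=\tfrac\alpha2\sum_i\chi'(x_i)^2dt\le2\alpha S\,dt .$$
Put $z=tS(t)$. For $t\le1$, Itô's formula gives
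$$\frac d{dt}\big(t\,\mathbb Ee^{\xi z}\big)\le\mathbb E\Big[e^{\xi z}\big(1+\xi(1+\alpha\xi)z-c\xi z^2\big)\Big].$$
The function inside the expectation is bounded above on $z\ge0$. Integrating from $0$ proves the lemma. ∎

**Lemma 6.** Let $\phi\in\mathcal A$, and let $\nu$ be a finite positive measure on $[0,1]$. Put
$$A=\int\sum_i\phi(x_i(t))\,\nu(dt),\qquad \Gamma=\|\phi\|_*\int\sqrt{\tfrac\alpha2\,tS(t)}\ \nu(dt).$$
Then, for $q\ge1$ and $\xi\in\mathbb R$,
$$\|A-\mathbb EA\|_q\le C_q\|\Gamma\|_q,\qquad \mathbb Ee^{\xi(A-\mathbb EA)}\le\mathbb Ee^{\pi^2\xi^2\Gamma^2/8}.$$
In particular, by Lemma 5,
$$\|Y_\phi\|_q\le C_q\|\phi\|_*\qquad(\tau\le1).\tag{9}$$

*Proof.* The drift $\mathsf b$ is the gradient of a concave function, so $(x-y)\cdot(\mathsf b(x)-\mathsf b(y))\le0$. Let $x^h$ be the solution driven by $W+h$, with $h$ in the Cameron–Martin space. Differentiating $|x^h-x|^2$ gives
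$$|x^h(t)-x(t)|\le\sqrt{\tfrac\alpha2}\int_0^t|\dot h|\le\sqrt{\tfrac{\alpha t}2}\,\|\dot h\|_{L^2}.$$
A Wiener functional that is Lipschitz in Cameron–Martin directions has a Malliavin derivative bounded by its Lipschitz constant [ES]. So $Dx(t)$ has operator norm at most $\sqrt{\alpha t/2}$. Since $\sum_i\phi'(x_i)^2\le\|\phi\|_*^2S$, the chain rule gives $|DA|\le\Gamma$.

The Maurey–Pisier inequality [Pi] states that
$$\mathbb E\,\Phi(A-\mathbb EA)\le\mathbb E\,\Phi\big(\tfrac\pi2|DA|\,Z\big)$$
for convex $\Phi\ge0$, where $Z$ is an independent standard Gaussian. It passes from finite dimensions to Wiener space by conditioning on finitely many coordinates. Take $\Phi(y)=|y|^q$ and $\Phi(y)=e^{\xi y}$. ∎

**Lemma 7.** Let $x$ and $\tilde x$ solve (1) with $N$ and $\tilde N\ge N$ particles and the same Brownian motions. If $\tilde x_i\le x_i$ for all $i\le N$ at time $0$, then this holds at all times.

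*Proof.* For $i\le N$, put $\delta_i=\tilde x_i-x_i$ and $d_i=\max(\delta_i,0)$. These functions are absolutely continuous. At almost every time,
$$\tfrac12\tfrac d{d\tau}\sum_{i\le N} d_i^2=\sum_{i\le N}d_i\big(\mathsf b_i(\tilde x)-\mathsf b_i(x)\big).$$
The terms $\coth 2x_i$ contribute nonpositively, since $\coth$ is decreasing. The extra particles $j>N$ also contribute nonpositively, since $\coth(\tilde x_i-\tilde x_j)+\coth(\tilde x_i+\tilde x_j)<0$.

Fix $i<j\le N$. Let $\rho_\pm$ be the average of $\sinh^{-2}(y_j\pm y_i)$ as $(y_i,y_j)$ runs along the segment from $(x_i,x_j)$ to $(\tilde x_i,\tilde x_j)$. Then $\rho_-\ge\rho_+\ge0$. Twice the contribution of this pair is
$$\begin{aligned}&-\rho_-(d_j-d_i)(\delta_j-\delta_i)-\rho_+(d_j+d_i)(\delta_j+\delta_i)\\&\qquad=-(\rho_--\rho_+)(d_j-d_i)(\delta_j-\delta_i)-2\rho_+(d_i^2+d_j^2)\le0 .\end{aligned}$$
So $\sum d_i^2$ remains zero. ∎

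## 3. Proof of Theorem 1

In the variables $T_i$,
$$\mathcal L=\alpha\sum_i\big[T_i^2(1-T_i)\partial_i^2-T_i^2\partial_i\big]+2\sum_{i\ne j}\frac{(1-T_i)T_iT_j}{T_i-T_j}\,\partial_i .\tag{10}$$
Symmetrizing the double sum gives
$$dp_k=\big(B_k(p)+\varepsilon D_k(p)\big)d\tau+dM_k,\qquad d\langle M_k,M_l\rangle=2\alpha kl\,(p_{k+l}-p_{k+l+1})\,d\tau,\tag{11}$$
where the $M_k$ are martingales and
$$B_k(p)=k\sum_{a=1}^{k-1}p_ap_{k-a}-k\sum_{a=1}^kp_ap_{k+1-a},\qquad D_k(p)=k(k-1)p_k-k^2p_{k+1}.$$
This hierarchy underlies the formal expansions of [MS, Ma, SS]. We control it uniformly using three facts:

- It does not contain $N$.
- We have $0\le p_k\le p_1$.
- We have $B_1=-p_1^2$. For $k\ge2$, $B_k$ is $-2kp_1p_k$ plus a quadratic form in $p_1,\dots,p_{k-1}$.

Throughout this section $r\le1$, and a prime denotes $d/d\tau$.

### Step 1. Bounded fluctuations

Let $m_k'=B_k(m)$ with $m_k(0)=p_k(0)$. Then $m_1=1/r$. For $k\ge2$, induction gives $(r^{2k}m_k)'=O(r^{2k-2})$, so $m_k=O(1/r)$. Put $X_k=p_k-m_k$. We claim that
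$$\|X_k\|_q\le C_{k,q}\qquad\text{for all }k,q.\tag{12}$$

For $k=1$,
$$dX_1=-(p_1+m_1)X_1\,d\tau-\varepsilon p_2\,d\tau+dM_1 .$$
For even $q\ge2$, the drift of $X_1^q$ is therefore at most
$$(p_1+m_1)\big(-qX_1^q+C|X_1|^{q-1}+CX_1^{q-2}\big)\le(p_1+m_1)(C_1-X_1^q).$$
Since $m_1\ge1$, we have $m_1\le p_1+m_1\le m_1(2+|X_1|)$. So the drift is at most $m_1(C_2-\frac12X_1^q)$. As $X_1(0)=0$, this gives $\mathbb EX_1^q\le2C_2$. In particular $\|p_k\|_q=O(1/r)$ for every $k$.

For $k\ge2$, write $p_1p_k-m_1m_k=m_1X_k+X_1p_k$. By induction on $k$ and Hölder's inequality,
$$dX_k=-\frac{2k}rX_k\,d\tau+R_k\,d\tau+dM_k,\qquad\|R_k\|_q=O(1/r).$$
Thus $r^{2k}X_k=\int_0^\tau r^{2k}(R_k\,dt+dM_k)$. The Minkowski and Burkholder–Davis–Gundy inequalities bound its $L^q$ norm by
$$C\int_0^\tau r^{2k-1}dt+C\Big(\int_0^\tau r^{4k-1}dt\Big)^{1/2}=O(r^{2k}).$$
This proves (12). Hence $\kappa_1=1/r+O(1)$, $\kappa_k=O(1/r)$, and $\kappa_K=O(1)$ when $n\ge2$.

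### Step 2. The cumulant equations

Write $B_k=\sum_{a,b}B^k_{ab}p_ap_b$ with symmetric coefficients. Let $K_i$ be $K$ with its $i$-th entry removed, and define $K_{ij}$ likewise. Use (11) to compute the time derivative of $\log\mathbb E\exp\sum_i\xi_ip_{k_i}$, then differentiate once in each $\xi_i$ at $0$. This is legitimate because the $p_k$ are bounded for each $N$. The result is
$$\kappa_K'=\mathcal Q_K(\kappa)+\mathcal N_K(\kappa)+\mathcal D_K(\kappa)+\mathcal H_K(\kappa),\tag{13}$$
where
$$\begin{aligned}
\mathcal Q_K&=\sum_i\sum_{a,b}B^{k_i}_{ab}\sum_{I\sqcup I'=K_i}\kappa_{a,I}\,\kappa_{b,I'},\\
\mathcal N_K&=2\alpha\sum_{i<j}k_ik_j\big(\kappa_{k_i+k_j,K_{ij}}-\kappa_{k_i+k_j+1,K_{ij}}\big),\\
\mathcal D_K&=\varepsilon\sum_i\big(k_i(k_i-1)\kappa_K-k_i^2\kappa_{k_i+1,K_i}\big),\\
\mathcal H_K&=\sum_i\sum_{a,b}B^{k_i}_{ab}\,\kappa_{a,b,K_i}.
\end{aligned}$$
The innermost sum in $\mathcal Q_K$ runs over ordered splittings of the positions of $K_i$, with empty parts allowed. The terms $\mathcal N_K,\mathcal D_K,\mathcal H_K$ are linear in cumulants of length $n-1,n,n+1$ respectively.

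Let $|K|=\sum k_i$. Call one tuple *earlier* than another if its pair $(n,|K|)$ is lexicographically smaller. The form of $B_k$ shows that $\mathcal Q_{(1)}=-\kappa_1^2$ and, for $K\ne(1)$,
$$\mathcal Q_K=-2|K|\,\kappa_1\kappa_K+(\text{products of two earlier cumulants whose lengths sum to }n+1).\tag{14}$$

### Step 3. The bound $\kappa_K=O(r^{n-2})$

We show by induction on $d\ge0$ that $\kappa_K=O(r^{\min(n-2,d)})$ for all $K$. Step 1 is the case $d=0$.

Assume the statement for $d$. Only lengths $n\ge d+3$ need improving. Fix such an $n$ and use a second induction on $|K|$. The terms of (13) are bounded as follows.

- The linear terms have length at least $d+2$, so they are $O(r^d)$.
- A product with lengths $n_1,n_2\ge2$ is $O(r^d)$, because $(n_1-2)+(n_2-2)=n-3\ge d$.
- A product of a cumulant of length $1$ and an earlier one of length $n$ is $O(r^{-1})\,O(r^{d+1})$, by the second induction.
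- Finally, $\kappa_1\kappa_K=\kappa_K/r+O(r^d)$.

Thus $\kappa_K'=-2|K|\kappa_K/r+O(r^d)$. Since $\kappa_K(0)=0$, integration gives $\kappa_K=O(r^{d+1})$.

### Step 4. The expansion

Put $c_K=r^{2-n}\kappa_K$, which is bounded by Step 3. Let $\partial=r\,d/d\tau$, so that $\partial r=r$ and $\partial w=-w$. Equation (13) becomes
$$\partial c_K=(2-n)c_K+\mathcal Q_K(c)+\mathcal N_K(c)+r\,\mathcal D_K(c)+r^2\,\mathcal H_K(c).\tag{15}$$
Substitute a formal series $\sum_jr^jc_K^{(j)}(w)$. At $w=1$, prescribe $c_k^{(0)}=p_k(0)/p_1(0)$ for tuples of length one, and zero for all other coefficients.

We find $c_1^{(0)}\equiv1$. By (14), every other coefficient solves
$$\Big(-w\frac d{dw}+\mu\Big)c_K^{(j)}=h,\qquad\mu=2|K|+n-2+j\ge2 .$$
Here $h$ is a polynomial, depending only on $\beta,K,j$, in finitely many coefficients. Each of these has smaller $j$, or the same $j$ and an earlier tuple. So the coefficients are defined recursively by
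$$c_K^{(j)}(w)=w^\mu c_K^{(j)}(1)+\int_w^1(w/v)^\mu h(v)\,\frac{dv}v .$$
If $h=\bar h+O(w)$, then $c_K^{(j)}=\bar h/\mu+O(w)$, because $\mu\ge2$. By induction, this proves the second part of (3) and shows that $\bar c_K^{(j)}$ does not depend on the initial data.

We prove the first part of (3) by induction on $J$. Step 3 is the case $J=0$. For $J\ge1$, let $e_K=c_K-\sum_{j<J}r^jc_K^{(j)}$. It vanishes at $\tau=0$, and it is $O(r^{J-1})$ by the induction hypothesis. The truncated series solves (15) up to $O(r^J)$. Subtracting, and using (14) and $c_1=1+O(r)$, we get
$$\partial e_K=-(2|K|+n-2)\,e_K+\sum_{K'\text{ earlier}}O(|e_{K'}|)+O(r^J),$$
where the sum is finite. Induction over the tuples and integration give $e_K=O(r^J)$. This proves (3).

### Step 5. The first coefficients

The required cases of (15) are
$$\begin{aligned}
\partial c_1&=c_1-c_1^2-\varepsilon rc_2-r^2c_{1,1},\\
\partial c_k&=c_k+B_k(c)+\varepsilon rD_k(c)+O(r^2),\\
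\partial c_{1,1}&=-4c_1c_{1,1}+2\alpha(c_2-c_3)-2\varepsilon rc_{1,2}+O(r^2),\\
\partial c_{1,2}&=-6c_1c_{1,2}+4(c_1-c_2)c_{1,1}+4\alpha(c_3-c_4)+O(r).
\end{aligned}$$
The rule $\bar c=\bar h/\mu$ gives, in turn,
$$\bar c_2^{(0)}=\tfrac23,\quad\bar c_3^{(0)}=\tfrac8{15},\quad\bar c_4^{(0)}=\tfrac{16}{35},\quad\bar c_{1,1}^{(0)}=\tfrac\alpha{15},\quad\bar c_{1,2}^{(0)}=\tfrac{62\alpha}{945},$$
$$\bar c_1^{(1)}=-\tfrac\varepsilon3,\quad\bar c_2^{(1)}=-\tfrac{14\varepsilon}{45},\quad\bar c_3^{(1)}=-\tfrac{284\varepsilon}{945},\quad\bar c_{1,1}^{(1)}=-\tfrac{4\alpha\varepsilon}{315},\quad\bar c_1^{(2)}=\tfrac{3\varepsilon^2-\alpha}{45}.$$
This proves (4).

For ballistic data $c_k^{(0)}(1)=1$, and the same equations give
$$c_2^{(0)}=\frac{2+w^3}3,\qquad c_3^{(0)}=\frac8{15}+\frac{w^3}3-\frac{w^5}5+\frac{w^6}3,$$
$$c_1^{(1)}=-\frac\varepsilon3(1-w^3),\qquad c_{1,1}^{(0)}=\frac\alpha{15}(1-6w^5+5w^6).$$
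Also $1/r=Nw$ and, uniformly in $s$,
$$w=\frac1{1+N\tau}=\frac1{1+s}+\frac{\varepsilon s}{N(1+s)^2}+O(N^{-2}).$$
Substituting into (3) proves (5) and (6). ∎

## 4. Proof of Theorem 2

### Reduction to polynomials

Let $\phi=f(\cosh^{-2}x)$, where $f(T)=\sum_{k\ge1}f_kT^k$ is a polynomial. By Theorem 1, all cumulants of $Y_\phi$ of order at least three tend to zero. Its variance is $\sum f_kf_lc_{k,l}^{(0)}(w)+O(r)$, which converges in both cases. So $Y_\phi$ has a Gaussian limit, with convergence of all moments.

Such $\phi$ are dense in $\mathcal A$ for $\|\cdot\|_*$. Indeed, cutting off $\phi'$ near $0$ and near $\infty$ changes $\phi$ by little in this seminorm. The result has the form $f(\cosh^{-2}x)$ with $f\in C^1[0,1]$, and $f'$ can be approximated uniformly by polynomials.

By (9), the convergence extends to all of $\mathcal A$, and the limiting variance is a $\|\cdot\|_*$-continuous quadratic form. The form (7) is also continuous, by Plancherel's theorem. It remains to identify the variance for polynomials.

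### The ballistic covariance

Put $C_{kl}=c_{k,l}^{(0)}$. Since $c_k^{(0)}=rm_k$, the order-zero part of (15) reads
$$C_{kl}'=\sum_a\big(\partial_aB_k(m)\,C_{al}+\partial_aB_l(m)\,C_{ka}\big)+2\alpha kl\,(m_{k+l}-m_{k+l+1}),\qquad C_{kl}|_{\tau=0}=0 .$$
We solve this by characteristics, as is done for the mean density in [Be]. Introduce the formal series
$$G(z)=\sum_{k\ge1}m_kz^{-k},\qquad H=z(z-1)G,\qquad\Lambda(z,\zeta)=\sum_{k,l\ge1}\frac{C_{kl}}{\alpha kl}z^{-k}\zeta^{-l}.$$
We have $\sum_kB_k(m)z^{-k}/k=(1-z)G^2$. Hence $u:=(1-z)G^2/N^2$ and $\Lambda$ satisfy
$$(\partial_\tau-2H\partial_z)u=0,$$
$$\big(\partial_\tau-2H(z)\partial_z-2H(\zeta)\partial_\zeta\big)\Lambda=2\,\frac{H(z)-H(\zeta)}{z-\zeta}-2m_1 .\tag{16}$$
Let $\psi=-w^2/u=z+O(1)$. Then $(\partial_\tau-2H\partial_z)\psi=-2m_1\psi$, and $\psi=z-1$ at $\tau=0$. It follows that
$$\Lambda=\log\frac{\psi(z)-\psi(\zeta)}{z-\zeta}.\tag{17}$$
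Indeed, the right side solves (16) and vanishes at $\tau=0$, and the triangular system for $C_{kl}$ has a unique solution.

Now regard $z$ as a function of $u$ and $\tau$, so that $\partial_\tau z=-2H$. Write $z=-\sinh^{-2}y$ with $y\sim\sqrt u/w$ as $u\to0$. Then $G=-N\sqrt u\tanh y$, and the equation becomes $\partial_\tau y=N\sqrt u$. Initially $u=\tanh^2y$. Thus, with $\sigma=N\tau$,
$$z=-\sinh^{-2}\big(\sigma\sqrt u+\operatorname{artanh}\sqrt u\big).$$
In particular, the series converge for large $z$ and $\zeta$.

Apply $\partial_z\partial_\zeta$ to (17), multiply by $f(z)f(\zeta)$, and integrate over circles with $1\ll|z|\ll|\zeta|$. The term $(z-\zeta)^{-2}$ contributes nothing, so
$$\frac1\alpha\sum_{k,l} f_kf_lC_{kl}=\frac1{(2\pi i)^2}\oint\!\oint\frac{f(z)f(\zeta)\,d\psi(z)\,d\psi(\zeta)}{(\psi(z)-\psi(\zeta))^2}=\sum_{j\ge1}jF_jF_{-j}.$$
For the last equality, expand the kernel in powers of $\psi(z)/\psi(\zeta)$. The products $F_jF_{-j}$ are the same whether $f(z)$ is expanded in $\psi$ or in $u=-w^2/\psi$. Since $N\tau/s\to1$, this proves (ii).

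### The metallic limit

The limits $\bar c_{k,l}^{(0)}$ do not depend on the initial condition. We can therefore compute them from (8), by putting $u=y^2/\sigma^2$ and letting $\sigma\to\infty$. The variance in (i) is then $\alpha\sum_{j\ge1}jF_jF_{-j}$, where now
$$F(y)=f(-\sinh^{-2}y)=\sum_jF_jy^{2j}.$$

Extend $\phi$ evenly and let $\hat\phi(k)=\int_{\mathbb R}\phi(x)e^{ikx}dx$. In the strip $|\operatorname{Im}y|\le\pi/2$, the function $F$ decays exponentially and has its only pole at $0$. Also $F(x\pm i\pi/2)=\phi(x)$. Hence
$$2\pi i\operatorname{Res}_0\big(Fe^{iky}\big)=(e^{\pi k/2}-e^{-\pi k/2})\,\hat\phi(k).$$
Let $\Pi$ be the principal part of $F$ at $0$. Closing the contour in a half-plane shows that $x\mapsto\Pi(x-i\pi/2)$ has Fourier transform $(1-e^{-\pi k})\hat\phi(k)\mathbf 1_{k>0}$. Since $\Pi F'$ is odd, the residue theorem and Plancherel's theorem give
$$2\sum_{j\ge1}jF_jF_{-j}=\operatorname{Res}_0(\Pi F')=\frac1{\pi i}\int_{\mathbb R}\Pi(x-\tfrac{i\pi}2)\,\phi'(x)\,dx=\frac1{2\pi^2}\int_0^\infty k(1-e^{-\pi k})\,\hat\phi(k)^2\,dk .$$
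Finally, $k\hat\phi(k)=-2\int_0^\infty\phi'(x)\sin kx\,dx$. This gives (7). ∎

## 5. Proof of Theorem 3

Here $\alpha=1$ and $\tau=s/N\le1$. Define
$$\Psi=\prod_{i<j}(\sinh^2x_j-\sinh^2x_i)\prod_i\big(\tfrac12\sinh2x_i\big)^{1/2},\qquad\Psi_0=\prod_{i<j}(x_j^2-x_i^2)\prod_ix_i^{1/2}.$$
The drift in (1) is $\frac12\nabla\log\Psi$. The density (2) is proportional to $\Psi\Psi_0e^{-|x|^2/\tau}$.

Let $\mathbb P_0$ be the path law of the process started at $0$ with the same noise and with drift $\frac12\nabla\log\Psi_0$. Let $\mathcal L_0$ be its generator. This is the singular value process of a square complex Brownian matrix [KO]. Its density at time $\tau$ is proportional to $\Psi_0^2e^{-|x|^2/\tau}$.

The ratio $R=\Psi/\Psi_0$ is a product of powers of $\sinh\ell/\ell$, with $\ell=x_j\pm x_i$ or $\ell=2x_i$. So $R$ is smooth and positive on $\mathbb R^N$, $R(0)=1$, and $\nabla\log R$ is bounded. Girsanov's theorem therefore applies, as in [Sc, §4]. Together with Itô's formula, it shows that the DMPK path law $\mathbb P$ on $[0,\tau]$ satisfies
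$$\frac{d\mathbb P}{d\mathbb P_0}=R(x(\tau))\exp\Big(-\int_0^\tau\frac{\mathcal L_0R}R\,dt\Big),\qquad\frac{\mathcal L_0R}R=\frac14\Big(\frac{\Delta\Psi}\Psi-\frac{\Delta\Psi_0}{\Psi_0}\Big).\tag{18}$$

To evaluate the last expression, we use the free-fermion structure found in [BR]. As operators,
$$(\sinh2x)^{-1/2}\,\partial_x^2\,(\sinh2x)^{1/2}=\big(\partial_x^2+2\coth2x\,\partial_x\big)+1-\sinh^{-2}2x,$$
$$x^{-1/2}\,\partial_x^2\,x^{1/2}=\big(\partial_x^2+x^{-1}\partial_x\big)-(2x)^{-2}.$$
The first bracket does not raise the degree of a polynomial in $\sinh^2x$. Its sum over the coordinates therefore has the corresponding Vandermonde determinant as an eigenfunction. The second bracket lowers the degree of a polynomial in $x^2$, so its sum annihilates the corresponding Vandermonde determinant. Hence
$$\frac{\mathcal L_0R}R=\text{const}+\sum_iU(x_i),\qquad U(x)=\frac14\Big(\frac1{4x^2}-\frac1{\sinh^22x}\Big).$$

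Let $A=\int_0^\tau\sum_iU(x_i(t))\,dt$. By (18), under the measure $e^A\,\mathbb P$ the endpoint $x(\tau)$ has density proportional to $R\Psi_0^2e^{-|x|^2/\tau}$. This is exactly (2). With $\bar A=A-\mathbb EA$, we obtain
$$\frac{d\mathsf Q_{N,s}}{d\mathsf P_{N,s}}=\frac{\mathbb E[e^{\bar A}\mid x(\tau)]}{\mathbb Ee^{\bar A}}.\tag{19}$$

The function $U$ is smooth and even, and $U'(x)=O(x^{-3})$ at infinity. So $U\in\mathcal A$. Apply Lemma 6 with $\nu$ equal to Lebesgue measure on $[0,\tau]$. By Cauchy–Schwarz,
$$\Gamma^2\le C\tau^2\cdot\frac1\tau\int_0^\tau tS(t)\,dt .$$
Jensen's inequality and Lemma 5 now give $\|\bar A\|_q\le C_q\tau$ and $\|e^{\bar A}\|_q\le C_q$ for every $q$. Since $|e^y-1|\le|y|(1+e^y)$, it follows that $\|e^{\bar A}-1\|_q\le C_q\tau$. Also $1\le\mathbb Ee^{\bar A}\le1+C\tau$. The stated bound follows from (19).

By (9) and Cauchy–Schwarz, replacing $\mathsf P_{N,s}$ by $\mathsf Q_{N,s}$ changes each moment of $Y_\phi$ by $O(s/N)$. This transfers (5), (6) and Theorem 2 to the ensemble (2). ∎

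## 6. Proof of Theorem 4

### Part (i)

By Lemma 7, $T_i^{(N)}$ increases with $N$. The same lemma shows that any $N$-channel system satisfies $T_i\le T_i^{(\tilde N)}$ for all $\tilde N\ge N$. From (11),
$$\mathcal Lg=-\alpha\sum_iT_i^2-\sum_{i\ne j}T_iT_j .$$
So $\mathbb Eg$ decreases in time. Lemma 5 and monotone convergence then give $\mathbb Eg^{(\infty)}(\tau)\le C/\min(\tau,1)$.

Moreover, $\mathcal Lg$ is decreasing in each $T_i$. Therefore
$$E(\tau):=\mathbb E\sum_i|T_i^{(\tilde N)}-T_i|=\mathbb Eg^{(\tilde N)}-\mathbb Eg$$
is nonincreasing in $\tau$. It suffices to bound it, uniformly in $\tilde N$, at the time $\tau_1=r_0^\delta$, where $r_0=1/g(0)$.

If $\tau_1>\frac12$, then $r_0$ is bounded below and $E(\tau_1)\le C$, which is enough. Suppose $\tau_1\le\frac12$. At time $\tau_1$, both systems have $\tau_1\le r\le\tau_1+r_0\le2\tau_1\le1$ and $w\le r_0/\tau_1$. By Theorem 1, each of the two means has the form
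$$\frac1r+\sum_{j=1}^J\bar c_1^{(j)}r^{j-1}+O(w+r^J),$$
with the same coefficients. Subtracting gives $E(\tau_1)\le C_J(r_0/\tau_1^2+\tau_1^J)$. Choose $J\ge1/\delta$ and let $\tilde N\to\infty$.

### Part (ii)

For one channel, (10) gives
$$\log g^{(1)}=-\alpha\tau+M,\qquad\langle M\rangle_\tau=2\alpha\int_0^\tau(1-g^{(1)})\,dt,$$
where $M$ is a martingale. Since $\mathcal Lg^{(1)}=-\alpha(g^{(1)})^2$, we have $\mathbb Eg^{(1)}\le1/(1+\alpha\tau)$. So $\langle M\rangle_\tau/\tau\to2\alpha$ in $L^1$, and the martingale central limit theorem gives the limit law for $N=1$.

We know that $g^{(N)}\ge g^{(1)}$ and $\mathbb E\log g^{(1)}=-\alpha\tau$. Both assertions therefore follow from
$$\mathbb E\log g^{(N)}(\tau)\le-\alpha\tau+C\qquad(\tau\ge1).\tag{20}$$
By monotone convergence, it suffices to prove (20) for finite $N$.

Put $\theta=1/\alpha$, and for $v>0$ let
$$F=\prod_i(1+vT_i)^{-\theta},\qquad y_i=\frac{T_i}{1+vT_i}.$$
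Then
$$\partial_vF=-\theta F\sum_iy_i,\qquad\partial_v^2F=F\Big(\theta(\theta+1)\sum_iy_i^2+\theta^2\sum_{i\ne j}y_iy_j\Big).$$
On the other hand, (10) gives
$$\frac{\mathcal LF}{\alpha F}=\theta(\theta+1)v^2\sum_i(1-T_i)y_i^2+\theta v\sum_iT_iy_i+\theta^2v(1+v)\sum_{i\ne j}y_iy_j .$$
Comparing these formulas and using $T_i\le g$, we get
$$\frac{\mathcal LF}{\alpha v}=(1+v)\,\partial_v^2F-\theta^2F\sum_iT_iy_i\ \ge\ (1+v)\,\partial_v^2F+\theta g\,\partial_vF .\tag{21}$$
Each of the last two terms has constant sign. Their integrals over $v\in(0,\infty)$ are $1+\theta g$ and $-\theta g$, which sum to $1$.

Define $\Xi=\int_0^\infty(e^{-v}-F)\,dv/v$. We have $e^{-\theta vg}\le F\le(1+vg)^{-\theta}$. Frullani's integral then shows that $|\Xi-\log g|\le C$, and that the integral of the absolute value is at most $C+|\log g|$. This bound has finite mean because $g^{(1)}\le g\le N$.

We may therefore apply Dynkin's formula to $F$ for each $v$, and integrate (21) in $v$ by Fubini's theorem. This yields
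$$\mathbb E\,\Xi(\tau)\le\mathbb E\,\Xi(1)-\alpha(\tau-1).$$
By Jensen's inequality and Lemma 5, $\mathbb E\,\Xi(1)\le C+\log\mathbb Eg(1)$ is bounded above uniformly in $N$. This proves (20). ∎
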